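\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}

\title{\bf Maxwell's equal-area law with arbitrary pairs of variables for Kerr--Newman--AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which pairs of variables can be used in Maxwell's equal-area law for the charged, rotating AdS black hole. Let $(X,Y)$ be one of $(T,S)$, $(P,V)$, $(Q,\Phi)$, $(J,\Omega)$. We prove that two independent analytic functions $A(X,Y)$ and $B(X,Y)$ give the true phase transition for all charges and angular momenta if and only if $A=f(X)$ and $B=cY/f'(X)+b(X)$, with $c$ constant. For the pair $(P,v)$, where $v$ is the specific volume, we prove that the equal-area law underestimates the transition pressure at every subcritical temperature, for every $Q$ and $J$. We also write the coexistence curve explicitly with a single square root. From this formula we prove that the reduced transition temperature and the reduced latent heat decrease strictly with $J/Q^2$. No slow-rotation approximation is made.
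\end{abstract}

\tableofcontents

\section{Introduction}

Charged and rotating AdS black holes have a first-order transition between a small and a large phase~\cite{Chamblin,Caldarelli}. When the cosmological constant is read as a pressure~\cite{Kastor}, this transition closely parallels that of a van der Waals fluid~\cite{KM,GKM}, and it can be located by Maxwell's construction. For the RN-AdS black hole the construction has been carried out with the variables $(T,S)$ and $(P,V)$~\cite{Spallucci,Lan}, with $(Q,\Phi)$~\cite{Chamblin,ZhouWei}, and with $(Q^2,\Psi)$, where $\Psi=\Phi/2Q$~\cite{Dehyadegari}. Wei and Liu~\cite{WeiLiu} derived the equal-area laws from the first law, and found numerically that the law fails when $V$ is replaced by the specific volume $v$. Guo, Li and Zhao~\cite{Guo} solved the construction for these five pairs. They found that only $(P,v)$ gives a different transition, and proposed to accept a pair only if it agrees with the others.

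For rotating black holes, the coexistence curve was first described by fitting formulas~\cite{WCL,CWL}, and was later solved at leading order in $J^2$~\cite{CuiFan}. Recently Lee, Lee and Thakur~\cite{LLT} proved that the Kerr--Newman--AdS black hole has a unique critical point. They also reduced its coexistence conditions to a quartic equation by factorizing the squared mass. We use both of their arguments below.

The test of Ref.~\cite{Guo} must be applied to one pair at a time, and the first law supplies only a sufficient condition. Our main result, Result~\ref{main}, is a necessary and sufficient condition. In each of the four thermodynamic planes it lists all analytic changes of variables that preserve the equal-area law. We also determine the sign of the error made with $(P,v)$ in the whole subcritical region (Result~\ref{Pv}). Along the way we solve the coexistence condition of Ref.~\cite{LLT} for the pressure (Result~\ref{curve}), and prove the monotonic dependence on $J/Q^2$ that appears in the numerical data of Refs.~\cite{CWL,LLT} (Result~\ref{order}).

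Section~\ref{thermo} collects the thermodynamics that we need. Section~\ref{law} treats the $T-S$, $P-V$, $P-v$, $Q-\Phi$ and $J-\Omega$ diagrams in turn, and then an arbitrary pair of variables. Section~\ref{con} discusses the scope of the results.

\section{Thermodynamics of the charged rotating AdS black hole}
\label{thermo}

The Kerr--Newman--AdS black hole solves four-dimensional Einstein--Maxwell theory with $\Lambda=-3/l^2$. Its horizon radius $r_+$ is the largest root of
\begin{equation}
(r^2+a^2)(1+r^2/l^2)-2M\Xi^2r+Q^2\Xi^2=0,\qquad \Xi=1-a^2/l^2 .
\end{equation}
The angular momentum, entropy and pressure are $J=aM$, $S=\pi(r_+^2+a^2)/\Xi$ and $P=3/(8\pi l^2)$. We take $Q,J\ge0$, not both zero, and write
\begin{equation}
s=\frac S\pi,\qquad \lambda=\frac{8\pi P}{3},\qquad q=Q^2,\qquad j=4J^2,\qquad E=\lambda s^2+s+q .
\end{equation}
The mass formula of Ref.~\cite{Caldarelli} reads
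\begin{equation}
\label{H}
H\equiv4M^2=\frac{E^2+j(1+\lambda s)}{s}
=\lambda^2s^3+2\lambda s^2+(1+2\lambda q)s+2q+\lambda j+\frac{q^2+j}{s}.
\end{equation}
Variable subscripts will denote partial derivatives. The first law $dM=TdS+VdP+\Phi dQ+\Omega dJ$ gives
\begin{equation}
\label{conj}
T=\frac{H_s}{4\pi\sqrt H},\quad V=\frac{2\pi(2sE+j)}{3\sqrt H},\quad
\Phi=\frac{QE}{2sM},\quad \Omega=\frac{J(1+\lambda s)}{sM}.
\end{equation}
The Gibbs free energy $G=M-TS$ satisfies
\begin{equation}
\label{dG}
dG=-SdT+VdP+\Phi dQ+\Omega dJ .
\end{equation}
Two black holes with $S_1<S_2$ coexist if they have the same $T$, $P$, $Q$, $J$ and $G$.

These relations are covariant under a change of the unit of length. The length dimensions are $1$ for $M$ and $Q$, $2$ for $S$ and $J$, $3$ for $V$, $0$ for $\Phi$, $-1$ for $T$ and $\Omega$, and $-2$ for $P$. We may therefore set either $\lambda=1$ or $s=1$ at a given state. We use the scale-invariant quantities
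\begin{equation}
\label{kpu}
k=\frac{Q^2}{\sqrt{Q^4+4J^2}},\qquad p=\frac{8\pi P}{3}\sqrt{Q^4+4J^2},\qquad u=\frac{3\pi T^2}{2P}=(2\pi lT)^2 .
\end{equation}
RN-AdS has $k=1$ and Kerr-AdS has $k=0$. When $\lambda=1$ we have $q=kp$ and $j=(1-k^2)p^2$.

The second derivatives of the mass with respect to $s$ and $\lambda$ are
\begin{equation}
\label{N}
M_{xy}=\frac{N^{xy}}{8H^{3/2}},\qquad N^{xy}=2HH_{xy}-H_xH_y,\qquad x,y\in\{s,\lambda\}.
\end{equation}
We recall from Ref.~\cite{LLT} how this fixes the shape of an isobar. Set $\lambda=1$. The function $N^{ss}$ tends to $+\infty$ as $s\to0$ and as $s\to\infty$, and
\begin{equation}
\partial_sN^{ss}=2HH_{sss}=12H(1-p^2/s^4).
\end{equation}
Its only stationary point is thus a minimum at $s=\sqrt p$, where its value is
\begin{equation}
-1+(1+k)\left[12p+32p^{3/2}+12(3-k)p^2+16(1-k)p^{5/2}\right].
\end{equation}
This value increases with $p$ and vanishes at exactly one point $p_c(k)$, the critical point. For $P\ge P_c$ the function $T(S)$ is strictly increasing, and no phases coexist. For $0<P<P_c$ it rises from $-\infty$, falls, and rises again to $+\infty$, with exactly two turning points. Only the part with $T>0$ describes nonextremal black holes.

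\section{The equal-area law of the charged rotating AdS black hole}
\label{law}

\subsection{The equal-area law in the $T-S$ diagram}
\label{TS}

Fix $Q$, $J$ and $P<P_c$. For two states with the same temperature $T_0$,
\begin{equation}
\label{area}
G_2-G_1=\int_{S_1}^{S_2}(T-T_0)\,dS .
\end{equation}
If the integral vanishes, its integrand changes sign. The equation $T(S)=T_0$ then has exactly three roots $S_1<S_m<S_2$, and
\begin{equation}
\label{signs}
T>T_0\ \text{ on }(S_1,S_m),\qquad T<T_0\ \text{ on }(S_m,S_2).
\end{equation}
The temperatures with three roots form an interval. On this interval the outer roots satisfy
\begin{equation}
\label{mono}
\frac{d(G_2-G_1)}{dT_0}=-(S_2-S_1)<0 .
\end{equation}
There is therefore at most one coexistence temperature $T_*(P)$, and it suffices to exhibit it.

As in Ref.~\cite{LLT}, we split a perfect square off $H$. Set $\lambda=1$. For any number $u$, expansion of Eq.~(\ref{H}) gives
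\begin{equation}
\label{split}
H=\frac1s\Big(s^2-\frac{u-2}{2}\,s+p\Big)^2+us^2+\beta s+\alpha ,
\end{equation}
where
\begin{equation}
\beta=\frac{u(4-u)}{4}-2(1-k)p,\qquad \alpha=up-2(1-k)p+(1-k^2)p^2 .
\end{equation}
The last three terms of Eq.~(\ref{split}) form a square when $\beta^2=4u\alpha$. This is the quartic equation of Ref.~\cite{LLT} in our variables. It is quartic in $u$, but at fixed $k$ it is at most quadratic in $p$:
\begin{equation}
\frac{u^2(4-u)^2}{16}-u^2D_0\,p+4(1-k)\big[1-k-(1+k)u\big]p^2=0,
\end{equation}
with $D_0=3+k-4(1-k)/u$. Substituting $p=(4-u)^2/(8D)$ gives
\begin{align}
(D-D_0)^2&=D_0^2-(1-k)\big[1-k-(1+k)u\big]\frac{(4-u)^2}{u^2}\nonumber\\
&=u+8k+(8-u)k^2\equiv R^2 .
\end{align}
For $2\le u<4$ we choose the root
\begin{equation}
\label{D}
p(u,k)=\frac{(4-u)^2}{8D},\qquad D=D_0+R,\qquad R>0 .
\end{equation}

We now check that this root is the physical one. The function $D$ increases strictly with $k$, does not decrease with $u$, and exceeds $1$. Hence
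\begin{equation}
\beta=\frac{4-u}{4D}\big[uD-(1-k)(4-u)\big]>0 .
\end{equation}
Taking the square root of Eq.~(\ref{split}), we obtain
\begin{equation}
\label{tangent}
2M\ge\sqrt u\,s+\frac{\beta}{2\sqrt u}\qquad\text{for all }s>0 ,
\end{equation}
with equality exactly at the roots of $s^2-(u-2)s/2+p$. When there are two positive roots, the right side is a common tangent. The two states then have temperature $T=\sqrt u/2\pi$, in agreement with Eq.~(\ref{kpu}), and both minimize $M-TS$ globally.

There are two positive roots when $p(u,k)<(u-2)^2/16$. As $u$ goes from $2$ to $4$, the left side decreases strictly to zero and the right side increases from zero. The condition therefore holds for $u_c<u<4$, where $u_c(k)$ is the unique solution in $(2,4)$ of
\begin{equation}
\label{uc}
p(u_c,k)=\frac{(u_c-2)^2}{16}.
\end{equation}
At $u=u_c$ the roots merge at $s_c=(u_c-2)/4$. The contact in Eq.~(\ref{tangent}) is then of fourth order, so this is the critical point. Thus $p(u,k)$ takes each value in $(0,p_c)$ once on $(u_c,4)$, and we have found every coexisting pair.

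Two monotonicity properties follow. Since $p(u,k)$ decreases strictly with $k$, the function $u_c(k)$ is continuous and strictly decreasing. At fixed $Q$ and $J$ we have $P\propto p$ and $T_*^2\propto up=u(4-u)^2/(8D)$. Both decrease strictly with $u$, so $T_*$ increases strictly with $P$.

\begin{result}
\label{curve}
The coexistence curve of the Kerr--Newman--AdS black hole is
\begin{equation}
\label{coex}
\frac{8\pi P}{3}\sqrt{Q^4+4J^2}
=\frac{(4-u)^2}{8\Big[3+k-4(1-k)/u+\sqrt{u+8k+(8-u)k^2}\,\Big]},
\end{equation}
where $u=3\pi T^2/(2P)$ ranges over $(u_c(k),4)$. The two entropies are
\begin{equation}
\label{S12}
S_{1,2}=\frac{\pi l^2}{4}\Big[u-2\mp\sqrt{(u-2)^2-16p}\,\Big].
\end{equation}
\end{result}

For $k=1$ we have $D=8$ and $u_c=8/3$, and we recover the known curve $(\pi lT)^2=1-2Q/l$~\cite{Spallucci}. For $k=0$, put $\tau=2\pi lT$. Then $D=(\tau-1)(\tau+2)^2/\tau^2$, so the Kerr-AdS curve is rational:
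\begin{equation}
\frac{J}{l^2}=\frac{\tau^2(2-\tau)^2}{16(\tau-1)},\qquad \tau_c<\tau<2 .
\end{equation}
Here Eq.~(\ref{uc}) becomes $(\tau^2-2\tau+2)(\tau^3-\tau^2-2)=0$, whose real root is $\tau_c\approx1.69562$. As a check between these limits, Ref.~\cite{LLT} reports $T_*=0.0256164$ for $Q=J=1$ and $P=10^{-3}$. With these values both sides of Eq.~(\ref{coex}) equal $0.018733$.

\subsection{The dependence of the transition on rotation}

Let $\tilde P=P/P_c$, $\tilde T=T_*/T_c$ and $\theta=u/u_c$. Equations~(\ref{kpu}) and (\ref{D}) give
\begin{equation}
\label{reduced}
\tilde T^2=\theta\tilde P,\qquad \ln\tilde P=-\int_1^\theta\eta\big(t\,u_c(k),k\big)\frac{dt}{t},
\end{equation}
where
\begin{equation}
\eta(u,k)=-u\,\partial_u\ln p=\frac{2u}{4-u}+e,\qquad
e=\frac{uD_u}{D}=\frac1D\Big[\frac{4(1-k)}{u}+\frac{(1-k^2)u}{2R}\Big].
\end{equation}
Since $u_c\ge u_c(1)=8/3$, only the range $8/3\le u<4$ occurs.

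The bracket is nonnegative and decreases with $k$, while $D$ increases with $k$. Hence $\eta$ is positive and does not increase with $k$. Next, $R\ge\sqrt u$ gives $D>3$ and $uD_u\le5/2$, so $e<1$. As $u/R$ increases with $u$, we find
\begin{equation}
\partial_u\eta\ge\frac{8}{(4-u)^2}-\frac{4}{u^2D}-\frac{e^2}{u}>\frac92-\frac3{16}-\frac38>0 .
\end{equation}
Because $u_c(k)$ decreases strictly, the integrand in Eq.~(\ref{reduced}) decreases strictly with $k$ at each $t$. At fixed $\tilde P<1$, the upper limit $\theta$ must therefore increase strictly with $k$. So does $\tilde T$.

For the latent heat $L=T_*(S_2-S_1)$, Eq.~(\ref{S12}) gives
\begin{equation}
\Big(\frac{L}{T_cS_c}\Big)^2=\frac{4\theta}{\tilde P}
\left\{\Big[1+(\theta-1)\frac{u_c}{u_c-2}\Big]^2-\tilde P\right\}.
\end{equation}
Both $\theta$ and $u_c/(u_c-2)$ increase with $k$, and $k$ decreases with $J/Q^2$. This proves the following.

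\begin{result}
\label{order}
At each reduced pressure $0<\tilde P<1$, the quantities $T_*/T_c$ and $L/(T_cS_c)$ decrease strictly with $J/Q^2$. Their sharp upper bounds are the RN-AdS values, and their sharp lower bounds are the Kerr-AdS values.
\end{result}

At low temperature, Eq.~(\ref{reduced}) also gives $\tilde P/\tilde T^2\to u_c/4$. For Kerr-AdS this is $\tau_c^2/4\approx0.71878$, which matches the leading coefficient $0.718781$ fitted in Ref.~\cite{WCL}.

\subsection{The equal-area law in the $P-V$ diagram}
\label{PV}

When $J\ne0$ the volume depends on $P$ as well as on $S$, so we must first show that an isotherm is a graph over $V$. As for a van der Waals fluid, a cold isotherm can pass through negative pressure. We therefore use Eq.~(\ref{H}) on the region $\lambda s\ge-1/3$.

After differentiating, set $s=1$ and write $y=1+\lambda\ge2/3$. Then $E=y+q$ and
\begin{gather}
H=E^2+jy,\qquad H_s=E(4y-2-E)-j,\qquad H_\lambda=2E+j,\nonumber\\
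H_{ss}=6\lambda^2+4\lambda+2(q^2+j)\ge-\tfrac23,\qquad H_{s\lambda}=6y-2+2q,\qquad H_{\lambda\lambda}=2 .
\end{gather}
Inserting these into Eq.~(\ref{N}), we obtain
\begin{equation}
\label{Nsl}
N^{s\lambda}=6E^3+j(9y^2+2qy+4q+q^2)+j^2>0,\qquad N^{\lambda\lambda}=-j(4q+j).
\end{equation}
Thus $T$ increases strictly with $P$ at fixed $S$. At $y=2/3$ we have $H_s=-qE-j<0$, and $T\to\infty$ as $P\to\infty$. For each $T_0>0$ there is therefore a unique smooth isotherm $P(S)$, defined for all $S>0$.

Along the isotherm $d\lambda/ds=-N^{ss}/N^{s\lambda}$, so $dV/dS$ has the sign of $(N^{s\lambda})^2-N^{\lambda\lambda}N^{ss}$. Since $T_0>0$, we have $0<H_s\le(2y-1)^2<4y^2$. It follows that
\begin{equation}
-N^{ss}=H_s^2-2HH_{ss}\le16y^4+\tfrac43(E^2+jy).
\end{equation}
Using $q\le E$, $\frac23\le y\le E$ and $qy\le E^2/4$, we find
\begin{align}
N^{\lambda\lambda}N^{ss}
&\le j\big(64qy^4+\tfrac{16}{3}qE^2\big)+j^2\big(16y^4+\tfrac43E^2+\tfrac{16}{3}qy\big)+\tfrac43j^3y\nonumber\\
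&\le76jy^2E^3+j^2(16y^4+4E^3)+2j^3y^2 .
\end{align}
On the other hand, Eq.~(\ref{Nsl}) gives
\begin{align}
(N^{s\lambda})^2&\ge(6E^3+9jy^2+j^2)^2\nonumber\\
&=36E^6+108jy^2E^3+j^2(81y^4+12E^3)+18j^3y^2+j^4 .
\end{align}
A comparison of the powers of $j$ shows that $dV/dS>0$ along every isotherm.

For two points of the isotherm with the same pressure $P_0$, Eq.~(\ref{dG}) gives
\begin{equation}
\label{PVarea}
\int_{V_1}^{V_2}(P-P_0)\,dV=-\int_1^2V\,dP=G_1-G_2 .
\end{equation}
So the equal-area law holds in this diagram along the whole curve~(\ref{coex}). We denote the transition pressure by $P_*(T_0)$.

\subsection{The equal-area law in the $P-v$ diagram}

The specific volume is $v=2(3V/4\pi)^{1/3}$~\cite{GKM}, which equals $2r_+$ when $J=0$. More generally, let $w(V)$ have a continuous, positive and strictly decreasing derivative. Suppose that two distinct points with pressure $P_0$, on an isotherm $T_0<T_c$, satisfy
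\begin{equation}
\label{warea}
\int_{V_1}^{V_2}(P-P_0)\,w'(V)\,dV=0 .
\end{equation}
We show that $P_0\ge P_*(T_0)$ leads to a contradiction.

By Eq.~(\ref{warea}), $P-P_0$ changes sign between the two points. The isobar at $P_0>0$ then meets the temperature $T_0$ three times. Hence $P_0<P_c$, and the two points are the outer roots $S_1$ and $S_2$. We know that $T$ increases with $P$ at fixed $S$, and that $V$ increases along the isotherm. Equation~(\ref{signs}) therefore becomes
\begin{equation}
P<P_0\ \text{ on }(V_1,V_m),\qquad P>P_0\ \text{ on }(V_m,V_2).
\end{equation}
Since $T_*$ increases with pressure, $T_0\le T_*(P_0)$, and Eq.~(\ref{mono}) gives $G_1\le G_2$. By Eq.~(\ref{PVarea}), the left side of Eq.~(\ref{warea}) equals
\begin{equation}
w'(V_m)(G_1-G_2)+\int_{V_1}^{V_2}(P-P_0)\big[w'(V)-w'(V_m)\big]dV .
\end{equation}
The first term is not positive. The integrand of the second is negative on both sides of $V_m$. The sum is negative, which contradicts Eq.~(\ref{warea}).

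\begin{result}
\label{Pv}
For all $(Q,J)\ne(0,0)$ and all $0<T<T_c$, any pressure selected by the equal-area law in the $P-v$ diagram is strictly below the true transition pressure. The same holds for every differentiable, increasing and strictly concave function of $V$ in place of $v$.
\end{result}

\subsection{The equal-area law in the $Q-\Phi$ and $J-\Omega$ diagrams}
\label{local}

From now on $(X,Y)$ is any of $(T,S)$, $(P,V)$, $(Q,\Phi)$ and $(J,\Omega)$. Let $\Gamma$ be an arc of states joining two coexisting phases, along which only $X$ varies among $T$, $P$, $Q$ and $J$. Its two ends have the same value $X_0$. As observed in Refs.~\cite{WeiLiu,WCL}, Eq.~(\ref{dG}) implies
\begin{equation}
\label{first}
\int_\Gamma(X-X_0)\,dY=-\int_\Gamma Y\,dX=0 .
\end{equation}
Far from the critical point $\Gamma$ need not be a graph over $Y$~\cite{ZhouWei}. We need its shape only near a critical point with $X_c>0$.

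For $X\ne T$, we first check that $M_{SX}=\partial Y/\partial S$ is nonzero there. For $X=P$ this is Eq.~(\ref{Nsl}). For $X=J$, the function $\Omega=J(\lambda+1/s)/M$ has a negative $s$-derivative because $T>0$. For $X=Q$, set $\lambda=1$ and $n=s(1+s)$. Equation~(\ref{conj}) gives $Q^2/\Phi^2=s+jn/(n+q)^2$. At the critical point $j\le p^2=s^4$ and $s<1/2$, so
\begin{equation}
\partial_s\frac{Q^2}{\Phi^2}=1+\frac{j(1+2s)(q-n)}{(n+q)^3}\ge1-\frac{s^2(1+2s)}{(1+s)^2}>0 .
\end{equation}

By the implicit function theorem, $T=T_0$ can then be solved for $X$ near the critical point. This gives an arc $\Gamma$, parametrized by $S\in[S_1,S_2]$, on which
\begin{equation}
\frac{dX}{dS}=-\frac{M_{SS}}{M_{SX}},\qquad \frac{dY}{dS}=M_{SX}+M_{XX}\frac{dX}{dS}.
\end{equation}
At the critical point the first derivative vanishes and the second does not. Moreover, $T$ is locally monotonic in $X$. So $X-X_0$ has, up to an overall sign, the sign pattern~(\ref{signs}). For $X=T$, the arc is the isobar and the same properties follow from Section~\ref{TS}.

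Let the coexisting pair approach the critical point at fixed $Q$ and $J$. In all four diagrams we have shown that $\Gamma$ is eventually a graph $X=X_0+\varphi(Y)$ over an interval $I$, with these properties:
\begin{enumerate}
\item[(i)] The graph shrinks to the point $(X_c,Y_c)$, and $\max_I|\varphi'|\to0$.
\item[(ii)] The function $\varphi$ has exactly one zero $Y_m$ in the interior of $I$, and changes sign there.
\item[(iii)] The integral $\int_I\varphi\,dY$ vanishes.
\end{enumerate}

\subsection{The equal-area law with an arbitrary pair of variables}
\label{general}

Let $A(X,Y)$ and $B(X,Y)$ be real analytic on the quadrant $X,Y>0$, with Jacobian not identically zero. We call $(A,B)$ \emph{admissible} if, for all $Q,J>0$, every coexisting pair sufficiently close to the critical point satisfies
\begin{equation}
\label{adm}
A_1=A_2,\qquad \int_\Gamma(A-A_1)\,dB=0 .
\end{equation}
These equations say that Maxwell's construction in the $A-B$ diagram returns the true phases. We find all admissible pairs in four steps.

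\paragraph{Step 1. The critical points fill an open region of the plane.}
Under a change of scale, $X_c$ takes every positive value. The orbits of this scaling in the four planes are labelled by the invariants $T^2S$, $P^3V^2$, $\Phi$ and $J\Omega^2$, respectively. At the critical point each invariant is a continuous function of $k\in[0,1]$. If its values at $k=0$ and $k=1$ differ, its values on $0<k<1$ contain an interval. The points $(X_c,Y_c)$ with $Q,J>0$ then cover an open set.

The invariant $T_c^2S_c=u_c(u_c-2)/(16\pi)$ is strictly monotonic in $k$. The potential $\Phi_c$ vanishes at $k=0$ but not at $k=1$, and the reverse holds for $J\Omega_c^2$. For the remaining plane, Eqs.~(\ref{H}) and (\ref{conj}) give
\begin{equation}
(2sE+j)^2-4s^3H=j(4sq+j)\ge0,\qquad\text{so}\qquad V\ge\frac{4\pi}{3}s^{3/2},
\end{equation}
with equality for $j=0$. This is the reverse isoperimetric inequality~\cite{Cvetic}. At $\lambda=1$, the value $s_c=(u_c-2)/4$ is larger for $k=0$ than for $k=1$. Hence so is $V_c$, and the claim holds in all four planes.

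\paragraph{Step 2. $A$ depends only on $X$.}
The first condition in Eq.~(\ref{adm}) is $A(X_0,Y_1)=A(X_0,Y_2)$. By Rolle's theorem, $A_Y(X_0,Y)$ vanishes somewhere in $I$. Property (i) gives $A_Y(X_c,Y_c)=0$. By Step 1, $A_Y$ vanishes on an open set, and by analyticity it vanishes everywhere. Thus $A=f(X)$, and
\begin{equation}
dA\wedge dB=\rho\,dX\wedge dY,\qquad \rho=f'(X)B_Y .
\end{equation}
Define $K(X,Y)=\int_{X_0}^X\rho(X',Y)\,dX'$. The one-form $(A-A_1)\,dB-K\,dY$ is closed on the quadrant, and it vanishes on the line $X=X_0$, which contains both ends of $\Gamma$. Its integral over $\Gamma$ is therefore zero. The second condition in Eq.~(\ref{adm}) becomes
\begin{equation}
\label{defect}
\mathcal D\equiv\int_IK\big(X_0+\varphi(Y),Y\big)\,dY=0 .
\end{equation}

\paragraph{Step 3. $\rho$ does not depend on $Y$.}
Uniformly near the critical point, $K(X_0+\varphi,Y)=\rho(X_0,Y)\varphi+O(\varphi^2)$. With property (iii), this gives
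\begin{equation}
\label{step3}
\mathcal D=\int_I\big[\rho(X_0,Y)-\rho(X_0,Y_m)\big]\varphi\,dY+O\Big(\int_I\varphi^2\,dY\Big).
\end{equation}
Suppose that $\rho_Y(X_c,Y_c)\neq0$, and put $W=\int_I|Y-Y_m|\,|\varphi|\,dY>0$. Close to the critical point, both the bracket and $\varphi$ change sign exactly at $Y_m$. The first integrand thus has one sign, and the modulus of its integral is at least $\frac12|\rho_Y(X_c,Y_c)|\,W$.

Since $\varphi(Y_m)=0$, we also have $|\varphi|\le|Y-Y_m|\max_I|\varphi'|$. Property (i) then gives
\begin{equation}
\int_I\varphi^2\,dY\le W\max_I|\varphi'|=o(W).
\end{equation}
So $\mathcal D\ne0$ close to the critical point, contrary to Eq.~(\ref{defect}). Hence $\rho_Y$ vanishes at every critical point with $Q,J>0$. By Step 1 and analyticity, $\rho=\rho(X)$.

\paragraph{Step 4. $\rho$ is constant.}
Now $K(X_0+\varphi,Y)=\rho(X_0)\varphi+\frac12[\rho'(X_c)+o(1)]\varphi^2$, uniformly on $I$. Property (iii) removes the linear term, leaving
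\begin{equation}
\mathcal D=\tfrac12\big[\rho'(X_c)+o(1)\big]\int_I\varphi^2\,dY .
\end{equation}
Thus $\rho'(X_c)=0$. Since $X_c$ takes every positive value, $\rho$ is a constant $c$. It is nonzero because the Jacobian is not identically zero. The equation $f'(X)B_Y=c$ shows that $f'$ never vanishes, and that $B=cY/f'(X)+b(X)$ for some function $b$.

\medskip
Conversely, let $A$ and $B$ have this form. Then $A_1=A_2$, and integration by parts gives
\begin{equation}
\int_\Gamma(A-A_1)\,dB=-c\int_\Gamma Y\,dX-\int_\Gamma b(X)f'(X)\,dX .
\end{equation}
The first integral vanishes by Eq.~(\ref{first}). The second vanishes because $X$ returns to $X_0$. This completes the proof of our main result.

\begin{result}
\label{main}
Let $(X,Y)$ be $(T,S)$, $(P,V)$, $(Q,\Phi)$ or $(J,\Omega)$. Let $A$ and $B$ be real analytic functions on $X,Y>0$ whose Jacobian is not identically zero. Then $(A,B)$ is admissible for the Kerr--Newman--AdS black hole if and only if
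\begin{equation}
\label{class}
A=f(X),\qquad B=\frac{c\,Y}{f'(X)}+b(X),
\end{equation}
where $c\ne0$ is a constant and $f'$ vanishes nowhere. Such a pair obeys the equal-area law on every arc $\Gamma$ that stays in the quadrant, however far from the critical point.
\end{result}

For power laws, one critical point is enough. If $A=X^\mu$ and $B=X^\nu Y^\kappa$ with $\mu\kappa\neq0$, then $\rho=\mu\kappa X^{\mu+\nu-1}Y^{\kappa-1}$. The condition $\rho_Y(X_c,Y_c)=0$ from Step 3 forces $\kappa=1$. The condition $\rho'(X_c)=0$ from Step 4 then forces $\mu+\nu=1$.

\begin{result}
\label{power}
Fix any $(Q,J)\neq(0,0)$ for which $X_c>0$; in particular $J=0$ is allowed when $X\ne J$. The pair $(X^\mu,X^\nu Y^\kappa)$, with $\mu\kappa\ne0$, gives the true transition near the critical point if and only if $\kappa=1$ and $\mu+\nu=1$.
\end{result}

This rule decides all five cases of Ref.~\cite{Guo} without solving any construction. The pairs $(T,S)$, $(P,V)$ and $(Q,\Phi)$ have $(\mu,\nu,\kappa)=(1,0,1)$. The pair $(Q^2,\Psi)$ has $(2,-1,1)$, so it is allowed. The pair $(P,v)$ has $\kappa=1/3$, so it is not. The rule also excludes $(Q^2,\Phi)$, $(Q,\Psi)$, $(l,V)$ and $(1/T,S)$, and it allows $(J^2,\Omega/J)$ and $(l,V/l^3)$.

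\section{Discussion and conclusions}
\label{con}

We have replaced the case-by-case comparison of conjugate variables by an explicit criterion. The first variable must be a function of $X$ alone, and $dA\wedge dB$ must be a constant multiple of $dX\wedge dY$. It is an old observation that thermodynamic conjugate variables behave as canonical pairs~\cite{Peterson}, and sufficiency follows readily from the first law. The new content of Result~\ref{main} is necessity: agreement with the true transition, even just near the critical points, forces the pair to be canonical up to a constant factor. For $(P,v)$ the failure holds throughout the subcritical region and always has the same sign.

The proof in Section~\ref{general} uses only properties (i)--(iii) and the fact that the critical points fill an open set. It therefore applies to any other system with these features. Rotation supplies the open set here. The critical points of RN-AdS alone lie on a curve, and for that smaller family we claim only the power-law classification of Result~\ref{power}.

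The hypotheses set the scope of the classification. If $A$ and $B$ are smooth but not analytic, the same proof gives Eq.~(\ref{class}) locally in the interior of the region swept out by the critical points. We have also assumed that $A$ and $B$ do not depend explicitly on the variables held fixed. The valid pair $(1/T,M)$, for example, is not a change of variables of this kind in the $T-S$ plane. Finally, free energies have been compared within the Kerr--Newman--AdS family at fixed $Q$ and $J$. Hairy phases and superradiant instabilities have not been considered.

\begin{thebibliography}{99}

\bibitem{Chamblin} A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D {\bf 60} (1999) 064018; Phys. Rev. D {\bf 60} (1999) 104026.

\bibitem{Caldarelli} M. M. Caldarelli, G. Cognola and D. Klemm, \emph{Thermodynamics of Kerr-Newman-AdS black holes and conformal field theories}, Class. Quant. Grav. {\bf 17} (2000) 399.

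\bibitem{Kastor} D. Kastor, S. Ray and J. Traschen, \emph{Enthalpy and the mechanics of AdS black holes}, Class. Quant. Grav. {\bf 26} (2009) 195011.

\bibitem{KM} D. Kubiz\v n\'ak and R. B. Mann, \emph{P-V criticality of charged AdS black holes}, JHEP {\bf 07} (2012) 033.

\bibitem{GKM} S. Gunasekaran, D. Kubiz\v n\'ak and R. B. Mann, \emph{Extended phase space thermodynamics for charged and rotating black holes and Born-Infeld vacuum polarization}, JHEP {\bf 11} (2012) 110.

\bibitem{Spallucci} E. Spallucci and A. Smailagic, \emph{Maxwell's equal area law for charged Anti-deSitter black holes}, Phys. Lett. B {\bf 723} (2013) 436.

\bibitem{Lan} S.-Q. Lan, J.-X. Mo and W.-B. Liu, \emph{A note on Maxwell's equal area law for black hole phase transition}, Eur. Phys. J. C {\bf 75} (2015) 419.

\bibitem{ZhouWei} R. Zhou and S.-W. Wei, \emph{Novel equal area law and analytical charge-electric potential criticality for charged Anti-de Sitter black holes}, Phys. Lett. B {\bf 792} (2019) 406.

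\bibitem{Dehyadegari} A. Dehyadegari, A. Sheykhi and A. Montakhab, \emph{Critical behavior and microscopic structure of charged AdS black holes via an alternative phase space}, Phys. Lett. B {\bf 768} (2017) 235.

\bibitem{WeiLiu} S.-W. Wei and Y.-X. Liu, \emph{Clapeyron equations and fitting formula of the coexistence curve in the extended phase space of charged AdS black holes}, Phys. Rev. D {\bf 91} (2015) 044018.

\bibitem{Guo} X.-Y. Guo, H.-F. Li and R. Zhao, \emph{Maxwell's equal-area law with several pairs of conjugate variables for RN-AdS black holes}, arXiv:1809.09380.

\bibitem{WCL} S.-W. Wei, P. Cheng and Y.-X. Liu, \emph{Analytical and exact critical phenomena of $d$-dimensional singly spinning Kerr-AdS black holes}, Phys. Rev. D {\bf 93} (2016) 084015.

\bibitem{CWL} P. Cheng, S.-W. Wei and Y.-X. Liu, \emph{Critical phenomena in the extended phase space of Kerr-Newman-AdS black holes}, arXiv:1603.08694.

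\bibitem{CuiFan} H.-M. Cui and Z.-Y. Fan, \emph{Analytical approach to criticality of AdS black holes}, arXiv:2506.20959.

\bibitem{LLT} B.-H. Lee, H. Lee and S. Thakur, \emph{Complex spinodals and supercritical crossovers in Kerr-Newman-AdS$_4$ black holes}, arXiv:2610.24978.

\bibitem{Cvetic} M. Cveti\v c, G. W. Gibbons, D. Kubiz\v n\'ak and C. N. Pope, \emph{Black hole enthalpy and an entropy inequality for the thermodynamic volume}, Phys. Rev. D {\bf 84} (2011) 024037.

\bibitem{Peterson} M. A. Peterson, \emph{Analogy between thermodynamics and mechanics}, Am. J. Phys. {\bf 47} (1979) 488.

\end{thebibliography}

\end{document}
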